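# Quantum Purity Amplification under Unknown Noise: Optimal Protocol, Sample Complexity and Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Purity amplification converts $n$ copies of an unknown state with eigenvalues $p_1>p_2\ge\dots\ge p_d$ into $k$ approximate copies of its principal eigenvector. We prove that the overhang-removal protocol, which does not use the spectrum, is exactly optimal for every $n$, $k$, $d$ and every spectrum. With $n_*=\sum_{i\ge2}p_i/(p_1-p_i)^2$, we then show that $\Theta(k+kn_*/\delta)$ copies are necessary and sufficient for any infidelity $\delta$ below an absolute constant. The implied constants are absolute, which answers a question of Scharnhorst, Spilecki and Wright. When the noise is spread over many modes, the optimal fidelity is uniformly close to $(1-n_*/n)_+^k$, so that a phase transition occurs at $n=n_*$. The classical estimation of the eigenvector is shown to have the same threshold, and its optimal fidelity is determined as well.

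## I. Introduction

### A. Motivation

A device meant to prepare a pure state $v\in\mathbb C^d$ typically delivers a mixed state
$$\rho=p\,vv^*+\sum_{i=2}^dp_i\,v_iv_i^*,\qquad p=p_1>p_2\ge\dots\ge p_d,$$
whose eigenvalues and eigenvectors are unknown. Given $\rho^{\otimes n}$, one may want a quantum state close to $v^{\otimes k}$. This task is called purity amplification, or purification. One may instead want a classical description of $v$, which is the quantum version of principal component analysis.

Two questions arise for each task: (i) which protocol is optimal for a given $n$, and (ii) how the number of copies needed depends on the noise spectrum. Since $d$ is exponential in the number of qubits and $p$ may be small, the limit $n\to\infty$ with $\rho$ fixed is of limited use. This article answers both questions uniformly in the dimension and the spectrum.

### B. Literature review

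The optimal purification of qubits was found in [1], [2]. For $k=1$, the optimal protocol for depolarized qudits was obtained in [3]. That work also introduced the quantity
$$n_*=\sum_{i=2}^d\frac{p_i}{(p-p_i)^2}\tag{1}$$
and derived the infidelity $n_*/n+o(1/n)$ for a fixed general spectrum. Li, Theil, Harrow and Chuang [4] extended the protocol to all $k$ under the name *overhang removal*. For general spectra they proved that it is asymptotically optimal, and that it is exactly optimal in the Schur sectors satisfying certain row-gap conditions.

Finite-sample guarantees have been expressed through the gap $g=p-p_2$. After the streaming protocols of [5]–[7], Scharnhorst, Spilecki and Wright [8] showed that $O(k+k(1-p)/(\delta g^2))$ copies suffice for infidelity $\delta$. They left open whether a nonasymptotic bound holds with the finer quantity (1). The infidelity bound of [4] has leading term $(k/n)\sum_{i\ge2}p_i/(g(p-p_i))$ and requires $n$ at least of order $g^{-2}\log(2/g)$. Both guarantees can miss the true sample complexity by an unbounded factor (Section V). Eigenvector estimation is compared with purification in [9], where its cost is shown to grow with $d$.

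Our contributions are as follows.

- Overhang removal is exactly optimal for all parameters (Theorem 2).
- The optimal infidelity is $kn_*/n$ up to a relative error controlled by $k(1+n_*)/n$ alone (Theorem 3). This settles the question of [8], with leading constant one and a matching lower bound for every spectrum.
- For spread noise, the optimal fidelity is close to $(1-n_*/n)_+^k$ for all $n$ and $k$ (Theorem 4). This is a counterpart, over all quantum channels, of the phase transition of spiked random matrices [10], [11].
- Corresponding results hold for eigenvector estimation (Theorem 5).

The protocols themselves are those of [3], [4] and [12]. Their analysis through random words follows [8], [13]. We relate the infidelity to the time at which a last-passage process reaches its maximum. To control this time we perturb one intensity, an idea taken from [14], [15].

Section II gives the model and the known results that we use. Section III proves optimality, Section IV evaluates the optimal fidelities, and Section V treats two examples. Section VI concludes. The auxiliary lemmas are proved in the appendix.

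*Notations:* $C$ and $c$ are positive absolute constants that may change from line to line, and $x_+=\max(x,0)$. For a subspace $E\subset\mathbb C^d$, $S(E)$ is its unit sphere, $U(E)$ is its unitary group (acting trivially on $E^\perp$), and $A|_E$ is the compression of $A$ to $E$. The operator $\mathsf N_E$ counts the tensor factors lying in $E$, and $P_z=I-zz^*$. Integrals over groups and spheres are normalized. We write $V_\lambda(E)$ for the irreducible $U(E)$-module of highest weight $\lambda$, with action $\pi_\lambda$, and we put $V_\lambda=V_\lambda(\mathbb C^d)$ and $d_\lambda=\dim V_\lambda$. Finally, $s_\lambda$ is the Schur polynomial, $f^\lambda$ is the number of standard tableaux, and $\lambda+e_i$ is $\lambda$ with one more box in row $i$.

## II. Assumptions and known results

### A. Hypotheses on the input state

**Assumption 1.** The dimension satisfies $d\ge2$, and $p=p_1>p_2>0$.

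This is assumed throughout. Put $\rho_U=U\rho U^*$ and $v_U=Uv$. The optimal fidelities are
$$F_{n,k}=\sup_\Phi\min_U\langle v_U^{\otimes k},\Phi(\rho_U^{\otimes n})v_U^{\otimes k}\rangle,\qquad \hat F_n=\sup_{\hat v}\min_U\mathbb E|\langle\hat v,v_U\rangle|^2 .$$
Here $\Phi$ ranges over all channels, and $\hat v$ over all measurements of the $n$ copies whose outcome is a unit vector. Both are allowed to depend on the spectrum. Discarding systems shows that both fidelities are nondecreasing in $n$ and that $F_{n,k}$ is nonincreasing in $k$. Clearly $\hat F_n\le F_{n,1}$.

Besides $g$ and $n_*$, we use
$$\tilde n=\sum_{i=2}^d\frac1{p-p_i},\qquad\zeta=\frac{p}{g^2n_*}.$$
Since $p/g^2=p_2/g^2+1/g$, the parameter $\zeta$ is small when $n_*$ is much larger than both $1/g$ and the largest term of (1).

**Lemma 1.** We have $1/g\le1+2n_*$, $\ p/g^2\le1+3n_*$, and $1/n_*\le1/(gn_*)\le\zeta$.

*Proof.* See Appendix A. ∎

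### B. Results on Schur sampling

Write $\mu\prec\lambda$ if $\lambda_j\ge\mu_j\ge\lambda_{j+1}$ for $1\le j<d$. For such a pair, set
$$D_j=\lambda_1-\lambda_{j+1}+j,\qquad b_j=\mu_j-\lambda_{j+1},\qquad\Gamma=\lambda_1-\mu_1 .$$
The following facts are standard. See [16] for Items 1)–3), [17, Sec. 18.2] for Item 4), and [8], [18], [19] for Item 5).

**Theorem 1.**

1) We have $(\mathbb C^d)^{\otimes n}\cong\bigoplus_{|\lambda|=n}V_\lambda\otimes\mathbb C^{f^\lambda}$, with $A^{\otimes n}$ acting as $\bigoplus\pi_\lambda(A)\otimes I$. The operators commuting with all $U^{\otimes n}$ are the linear combinations of permutations of the factors.

2) Under $U(v^\perp)$, $V_\lambda=\bigoplus_{\mu\prec\lambda}V_{\lambda,\mu}$, where $V_{\lambda,\mu}$ is irreducible of type $\mu$ and $\mathsf N_{\mathbb Cv}=|\lambda|-|\mu|$ on it. The module $V_\nu\otimes\mathrm{Sym}^k(\mathbb C^d)$ is the multiplicity-free sum of the $V_\lambda$ for which $\lambda/\nu$ is a horizontal strip of size $k$ (Pieri's rule). If $\dim E=\ell$ and $\lambda=(\beta,\alpha)$, with $\alpha$ the last $\ell$ parts, then the largest eigenvalue of $\mathsf N_{E^\perp}$ on $V_\lambda$ is $|\beta|$. Its eigenspace is $V_\beta(E^\perp)\otimes V_\alpha(E)$.

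3) The Weyl and hook-content formulas give
$$r(\lambda):=\frac{d_\lambda}{d_{\lambda+e_1}}=\prod_{j<d}\frac{D_j}{D_j+1}=\frac{(|\lambda|+1)f^\lambda}{(\lambda_1+d)f^{\lambda+e_1}}.\tag{2}$$

4) For a unit vector $y\in V_{\lambda,\mu}$, let $w_i(\lambda,\mu)$ be the squared norm of the component of $y\otimes v$ in $V_{\lambda+e_i}$. It does not depend on $y$, $\sum_iw_i=1$, and
$$w(\lambda,\mu):=w_1(\lambda,\mu)=\prod_{j<d}\Big(1-\frac{b_j}{D_j}\Big)=\prod_{j<d}\frac{\lambda_1-\mu_j+j}{\lambda_1-\lambda_{j+1}+j}.\tag{3}$$

5) Measuring $(\lambda,\mu)$ on $\rho^{\otimes n}$ yields the law
$$\mathbb P_n(\lambda,\mu)=f^\lambda p^{|\lambda|-|\mu|}s_\mu(p_2,\dots,p_d),\qquad\mu\prec\lambda,\ |\lambda|=n.\tag{4}$$
Order the alphabet $\{1,\dots,d\}$ so that the letter $1$ is the *largest*. Then (4) is also the joint law of the Robinson–Schensted–Knuth (RSK) shapes of a word of $n$ independent letters with law $(p_i)$ and of the same word with its 1's deleted. The first row of an RSK shape is the length of the longest weakly increasing subsequence. Moreover, $\lambda/n\to(p_1,\dots,p_d)$ in probability.

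### C. The two protocols

Both protocols first measure $\lambda$ and keep only the register $V_\lambda$. Both are covariant, so their fidelity does not depend on $U$.

*Overhang removal* [3], [4]. Let $\nu$ be the decreasing rearrangement of $(\lambda_1-k,\lambda_2,\dots,\lambda_d)$, where negative parts are allowed. Apply the equivariant isometry $V_\lambda\to V_\nu\otimes\mathrm{Sym}^k(\mathbb C^d)$ and output the second factor.

If $\Gamma\ge k$, then $\nu=\lambda-ke_1$ and the isometry is a composition of $k$ one-box isometries. Contracting the one-box isometry with $v$ maps $V_{\lambda,\mu}$ to $V_{\lambda-e_1,\mu}$. By Theorem 1-4), this map multiplies squared norms by $w(\lambda-e_1,\mu)$. The fidelity on $V_{\lambda,\mu}$ is therefore
$$\varphi_k=\prod_{t=1}^kw(\lambda-te_1,\mu)\qquad\text{when }\Gamma\ge k.\tag{5}$$

*Keyl's measurement* [12]. Let $y_\lambda$ be a unit highest weight vector. Apply the measurement $d_\lambda\pi_\lambda(U)y_\lambda y_\lambda^*\pi_\lambda(U)^*\,dU$ and output the first column $\hat v$ of $U$.

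The vectors $\pi_\lambda(U)y_\lambda\otimes\hat v$ form the orbit of the highest weight vector of $V_{\lambda+e_1}$. By Schur's lemma, the fidelity is thus $\mathbb E[wr]$ under the law (4).

## III. Optimal purification and eigenvector estimation

### A. General results

**Theorem 2.** For all $n,k\ge1$, overhang removal has fidelity exactly $F_{n,k}$.

In particular, knowledge of the spectrum does not help. For the analysis of $\hat F_n$ we also need the following simpler fact.

**Proposition 1.** For all $n\ge1$, $\hat F_n=\mathbb E[wr]$.

All fidelities involved are continuous in the spectrum, so we assume $p_d>0$ in this section. The proofs use three lemmas, established in Appendices B–D.

**Lemma 2.** Let $H\subset\mathbb C^d$ have dimension $h\ge1$. Let $u\in S(H)$, $H'=H\cap u^\perp$, and $m,k'\ge0$. For a partition $\kappa$, put
$$\omega_\kappa=\prod_{i=1}^{h-1}\frac{h-i}{\kappa_i+k'+h-i}.$$
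Let $O_m^H$ (resp. $O_m^{H'}$) act on $(\mathbb C^d)^{\otimes m}$ as $\omega_\kappa$ on the isotypic component of type $\kappa$ for $U(H)$ (resp. $U(H')$). Then, for every unit vector $\xi\in\mathrm{Sym}^{k'}(H)$,
$$\int_{S(H)}P_z^{\otimes m}\,|\langle\xi,z^{\otimes k'}\rangle|^2\,dz\ \le\ O_m^H\ \le\ O_m^{H'}.$$
If $\xi=u^{\otimes k'}$, the three quadratic forms agree on $(u^\perp)^{\otimes m}$.

**Lemma 3.** Let $W\ge0$ vanish on a subspace $E$, and let $\alpha$ be a partition with at most $\dim E$ rows. For $z\in S(\mathbb C^d)$, let $\mathcal B(z)$ be the average of
$$e^{-\operatorname{tr}\rho_UW}\,\pi_\alpha(\rho_U^{-1}|_E)$$
over the unitaries $U$ with $v_U=z$. Then, for $y\in V_\alpha(E)$,
$$\langle y,\mathcal B(z)y\rangle=\sum_{m\ge0}\operatorname{tr}\big[\sigma_m(y)P_z^{\otimes m}\big],$$
where the operators $\sigma_m(y)\ge0$ do not depend on $z$ and have the following properties.

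1) If $O$ commutes with $U(E)$, then $\operatorname{tr}[\sigma_m(y)O]$ is the same for all unit vectors $y$.

2) If $u\in S(E)$ and $y\in V_\alpha(E\cap u^\perp)$, then $\sigma_m(y)$ is supported on $(u^\perp)^{\otimes m}$.

**Lemma 4.** Let $(\beta,\alpha)$ be a partition with $d$ parts, $\alpha$ being the last $\ell$. For $G\in\mathbb C^{d\times(d-\ell)}$ of full rank, put $W=GG^*$ and $E=\ker W$. For every $A>0$,
$$\pi_{(\beta,\alpha)}(A)=c_A\int e^{-\operatorname{tr}A^{-1}W}\,\pi_\beta(W|_{E^\perp})\otimes\pi_\alpha(A|_E)\,dG .$$
Here $dG$ is Lebesgue measure, and $c_A>0$ depends on $A$ only through $\det A$. The integrand acts on the eigenspace described in Theorem 1-2) and vanishes on its orthogonal complement. If $\ell=d$, there is no integration and $W=0$.

### B. Proofs of Theorem 2 and Proposition 1

*Step 1: reduction to an eigenvalue problem.* The minimum over $U$ is at most the Haar average. By Theorem 1-1), it is enough to show, for each $\lambda$, that overhang removal maximizes
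$$\int\langle v_U^{\otimes k},\Phi(\pi_\lambda(\rho_U))v_U^{\otimes k}\rangle\,dU\tag{6}$$
over the channels $\Phi$ with input space $V_\lambda$.

Choose $\ell\in\{1,\dots,d\}$ with $\lambda_1-\lambda_\ell\le k\le\lambda_1-\lambda_{\ell+1}$, where $\lambda_{d+1}=-\infty$. Define
$$\beta=(\lambda_1-\lambda_d,\dots,\lambda_1-\lambda_{\ell+1}),\qquad\alpha=(\lambda_1-\lambda_\ell,\dots,\lambda_1-\lambda_2,0),\qquad\alpha^+=(k,\alpha_1,\dots,\alpha_{\ell-1}).$$
After tensoring with $\det^{\lambda_1}$, the duals of $V_\lambda$ and $V_\nu$ become $V_{(\beta,\alpha)}$ and $V_{(\beta,\alpha^+)}$. Under this identification,
$$\pi_\lambda(\rho_U)^{\sf T}=(\det\rho)^{\lambda_1}\pi_{(\beta,\alpha)}(\rho_U^{-1}).$$
Thus (6) is a fixed positive multiple of $\operatorname{tr}[J\mathcal M]$, where $J$ is the Choi operator of $\Phi$ and
$$\mathcal M=\int\pi_{(\beta,\alpha)}(\rho_U^{-1})\otimes(v_Uv_U^*)^{\otimes k}\,dU .$$

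Every Choi operator is nonnegative with trace $d_\lambda$. The Kraus operators of overhang removal span a module dual to $V_\nu$, so its Choi operator is supported on $V_{(\beta,\alpha^+)}$. It therefore suffices to prove that $V_{(\beta,\alpha^+)}$ lies in the top eigenspace of $\mathcal M$.

By Lemma 4, up to a positive factor,
$$\mathcal M=\int\pi_\beta(W|_{E^\perp})\otimes\mathcal M_W\,dG,\qquad\mathcal M_W=\int_{S(\mathbb C^d)}\mathcal B(z)\otimes(zz^*)^{\otimes k}\,dz,\tag{7}$$
with $\mathcal B$ as in Lemma 3.

*Step 2: an upper bound on $\mathcal M_W$.* Fix $W$. For $u\in S(E)$, set $H=\mathbb Cu\oplus E^\perp$ and $k'=k+\ell-1$. Then $H'=E^\perp$, so $O_m^{H'}$ does not depend on $u$ and commutes with $U(E)$. Lemmas 2 and 3 provide a number $b$, independent of $u$, such that
$$\int_{S(H)}\langle y,\mathcal B(z)y\rangle\,|\langle\xi,z^{\otimes k'}\rangle|^2\,dz\le b\tag{8}$$
for all unit vectors $y\in V_\alpha(E)$ and $\xi\in\mathrm{Sym}^{k'}(H)$. Equality holds when $\xi=u^{\otimes k'}$ and $y\in V_\alpha(E\cap u^\perp)$. This last space is nonzero because $\alpha_\ell=0$, so $b$ is finite.

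Decompose
$$\mathrm{Sym}^k(\mathbb C^d)=\bigoplus_i\mathrm{Sym}^i(E)\otimes\mathrm{Sym}^{k-i}(E^\perp),\qquad q_i:=\dim\mathrm{Sym}^i(E).$$
For $V\in U(E)$ we have $\mathcal B(Vz)=\pi_\alpha(V)\mathcal B(z)\pi_\alpha(V)^*$. Taking $V$ scalar on $E$ shows that $\mathcal M_W$ is block diagonal in $i$.

Write a uniform vector as $z=\sqrt x\,u+\sqrt{1-x}\,u'$. Here $u\in S(E)$ and $u'\in S(E^\perp)$ are uniform, $x\sim\mathrm{Beta}(\ell,d-\ell)$, and the three are independent. If $\ell=d$, then $x=1$ and only $i=k$ occurs. The $i$-th block of $\mathcal M_W$ is $\int_{S(E)}B_i(u)\otimes(uu^*)^{\otimes i}du$, where
$$B_i(u)=\binom ki\,\mathbb E_{x,u'}\Big[x^i(1-x)^{k-i}\,\mathcal B(z)\otimes(u'u'^*)^{\otimes(k-i)}\Big].$$

The operator $B_i(u)$ commutes with $U(E\cap u^\perp)$. This group acts without multiplicity on $V_\alpha(E)$ and trivially on $\mathrm{Sym}^{k-i}(E^\perp)$. Hence $\|B_i(u)\|$ is attained on a product $y\otimes\chi$ of unit vectors.

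Let $\xi\in\mathrm{Sym}^{k'}(H)$ be the unit vector corresponding to $u^{\otimes(i+\ell-1)}\otimes\chi$. Then
$$|\langle\xi,z^{\otimes k'}\rangle|^2=\binom{k'}{i+\ell-1}x^{i+\ell-1}(1-x)^{k-i}\,|\langle\chi,u'^{\otimes(k-i)}\rangle|^2 .$$
On $S(H)$, the variable $x$ has law $\mathrm{Beta}(1,d-\ell)$. The density of $\mathrm{Beta}(\ell,d-\ell)$ with respect to this law is $\binom{d-1}{\ell-1}x^{\ell-1}$. Also $\binom ki/\binom{k'}{i+\ell-1}=q_i/q_k$. Consequently, (8) gives
$$\|B_i(u)\|\le q_ib',\qquad b'=\binom{d-1}{\ell-1}\frac b{q_k},$$
and $B_k(u)$ equals $q_kb'$ on $V_\alpha(E\cap u^\perp)$. Since $\int(uu^*)^{\otimes i}du=I/q_i$ on $\mathrm{Sym}^i(E)$, we obtain $\mathcal M_W\le b'I$.

*Step 3: the bound is attained on $V_{\alpha^+}(E)$.* Let $\psi$ be a unit vector in $V_{\alpha^+}(E)\subset V_\alpha(E)\otimes\mathrm{Sym}^k(E)$. Let $\psi_u\in V_\alpha(E)$ be its contraction with $u^{\otimes k}$.

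The contraction commutes with $U(E\cap u^\perp)$, so every type occurring in $\psi_u$ interlaces both $\alpha$ and $\alpha^+$. The only such type is $(\alpha_1,\dots,\alpha_{\ell-1})$. Hence $\psi_u\in V_\alpha(E\cap u^\perp)$, and
$$\langle\psi,\mathcal M_W\psi\rangle=q_kb'\int\|\psi_u\|^2du=b'=\|\mathcal M_W\|.$$

*Step 4: conclusion.* Replace $\mathcal M_W$ by $\|\mathcal M_W\|I$ in (7), and call the result $\mathcal M'$. The integral converges because $p_d>0$, and $\mathcal M\le\mathcal M'$. As $\|\mathcal M_W\|$ is invariant under unitary conjugation of $W$, Schur's lemma shows that $\mathcal M'$ is a multiple of the identity.

For given $W$, the two integrands are supported on $V_\beta(E^\perp)\otimes V_\alpha(E)\otimes\mathrm{Sym}^k(\mathbb C^d)$, where $\mathsf N_{E^\perp}\ge|\beta|$. On $V_{(\beta,\alpha^+)}$ we have $\mathsf N_{E^\perp}\le|\beta|$, with equality exactly on the component $V_\beta(E^\perp)\otimes V_{\alpha^+}(E)$. The projector onto the support commutes with $U(E^\perp)\times U(E)$. It therefore maps $V_{(\beta,\alpha^+)}$ into the copy of $V_\beta(E^\perp)\otimes V_{\alpha^+}(E)$ lying in $V_\beta(E^\perp)\otimes V_\alpha(E)\otimes\mathrm{Sym}^k(E)$.

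By Step 3, the two integrands agree there. The quadratic forms of $\mathcal M$ and $\mathcal M'$ thus agree on $V_{(\beta,\alpha^+)}$, which proves Theorem 2. ∎

*Proof of Proposition 1.* Let $K(u)=\int\pi_\lambda(\rho_U)|\langle u,v_U\rangle|^2dU$. Its norm $\|K\|$ does not depend on $u$. A measurement $\mathcal E$ on $V_\lambda$ has average payoff
$$\int\operatorname{tr}[\mathcal E(du)K(u)]\le d_\lambda\|K\|.$$
As in Step 1, $K(u)^{\sf T}$ is proportional to $\int\mathcal B(z)|\langle u,z\rangle|^2dz$, now with $E=\mathbb C^d$, $W=0$ and $\alpha=(\lambda_1-\lambda_d,\dots,\lambda_1-\lambda_2,0)$.

Apply Lemma 3 and the first inequality of Lemma 2, with $H=\mathbb C^d$ and $k'=1$. They show that the top eigenspace of $K(u)^{\sf T}$ contains $V_\alpha(u^\perp)$. Equivalently, the top eigenspace of $K(u)$ contains all vectors with $\mathsf N_{\mathbb Cu}=\lambda_1$. The effects of Keyl's measurement with outcome $u$ are supported on these vectors, so this measurement attains the bound. ∎

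## IV. Performance analysis

### A. Main results

**Theorem 3.** Let $\eta=k(1+n_*)/n$. If $\eta\le1/32$, then
$$\frac{kn_*}n\big(1-C\eta^{1/4}\big)\ \le\ 1-F_{n,k}\ \le\ \frac{kn_*}n\big(1+C\eta\big).$$

Let $n(k,\delta)$ be the least $n$ such that $F_{n,k}\ge1-\delta$.

**Corollary 1.** For all $k\ge1$ and $\delta\in(0,1)$,
$$\frac{kn_*}\delta\Big(1-C\big(\delta+\delta/n_*\big)^{1/4}\Big)\ \le\ n(k,\delta)\ \le\ \frac{kn_*}\delta+Ck(1+n_*).$$
Moreover, there is an absolute constant $\delta_0>0$ such that, for $\delta\le\delta_0$,
$$c\,(k+kn_*/\delta)\le n(k,\delta)\le C\,(k+kn_*/\delta).$$

The next theorem describes the whole fidelity curve.

**Theorem 4.** For all $n,k\ge1$,
$$\Big|F_{n,k}-\Big(1-\frac{n_*}n\Big)_+^k\Big|\le C\zeta^{1/5}.$$

Along any sequence of spectra with $\zeta\to0$, every channel using at most $n_*$ copies thus has vanishing worst-case fidelity. With $xn_*$ copies, $x>1$, the fidelity $(1-1/x)^k$ is reached in the limit. Some condition on the spectrum is necessary, since $F_{n,1}\ge1/2$ for qubits.

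**Theorem 5.** For all $n\ge1$,
$$c\min\Big(1,\frac{n_*+\tilde n}n\Big)\le1-\hat F_n\le\frac{n_*+\tilde n}{n+1}\qquad\text{and}\qquad\Big|\hat F_n-\frac{(n-n_*)_+}{n+\tilde n}\Big|\le C\zeta^{1/5}.$$

### B. A last-passage representation

Take an infinite word of independent letters with law $(p_i)$. Among its first $t$ letters, let $N_t$ be the number of 1's. Let $L_t$ be the length of the longest weakly increasing subsequence formed by the other letters. Set
$$Z_t=L_t-N_t,\qquad M_n=\max_{0\le t\le n}Z_t,\qquad M=\sup_{t\ge0}Z_t .$$
Let $\tau_n$ and $\tau$ be the first times at which $Z_t$ equals $M_n$ and $M$ respectively, so that $\tau_n\le\tau$.

We realize $(\lambda,\mu)$ on the first $n$ letters, as in Theorem 1-5). In a weakly increasing subsequence, all the 1's come last. Hence
$$\lambda_1=N_n+M_n,\qquad\Gamma=M_n-Z_n.\tag{9}$$

We write $a=n_*/n$ from now on. The following four lemmas are proved in Appendices E–G. The first one is known in the language of queues in series (see [20], and [13], [21] for the mean). A short proof is included for completeness.

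**Lemma 5.** The variable $M$ is distributed as a sum of independent geometric variables on $\{0,1,\dots\}$ with ratios $p_i/p$, $2\le i\le d$. In particular, $\mathbb EM=p\tilde n-(d-1)$ and $\operatorname{Var}M=pn_*$.

**Lemma 6.** We have $\mathbb E[1-w]=\mathbb E\tau_n/(n+1)$ and $\mathbb E\tau\le n_*$.

**Lemma 7.** For $0<\theta\le1/2$, there is a random variable $X$, on an extension of the probability space, such that
$$1-w\ \ge\ Y:=\mathbb E\big[X_+\mathbf 1_{\tau\le n}\mid\lambda,\mu\big]$$
and
$$a(1-\theta-1/n)\le\mathbb EX\le a,\qquad\operatorname{Var}X\le4a^2\zeta/\theta^2 .$$

**Lemma 8.**

1) If $a\le1/8$, then $\mathbb P(\Gamma<gn/8)\le Cn_*(1+n_*)/n^2$.

2) If $0<\theta<1/2$ and $a\le1-2\theta$, then $\mathbb P(\tau>n\text{ or }\Gamma<\theta^2gn/2)\le80\zeta/\theta^4$.

We now compare $F_{n,k}$ with $w$. Let $\gamma\ge2k$. On the event $\Gamma\ge\gamma$ we have $D_j>\gamma$, so that $1\le D_j/(D_j-t)\le1+2k/\gamma$ for $1\le t\le k$. Apply the identity
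$$1-\prod_j(1-x_j)=\sum_jx_j\prod_{i<j}(1-x_i)$$
with $x_j=b_j/D_j$ and with $x_j=b_j/(D_j-t)$. This gives
$$1-w\ \le\ 1-w(\lambda-te_1,\mu)\ \le\ (1+2k/\gamma)(1-w).$$
By Theorem 2, (5), Lemma 6 and Jensen's inequality,
$$\big(1-(1+2k/\gamma)a\big)_+^k-\mathbb P(\Gamma<\gamma)\ \le\ F_{n,k}\ \le\ \mathbb Ew^k+\mathbb P(\Gamma<\gamma).\tag{10}$$

### C. Proofs of Theorem 3 and Corollary 1

Take $\gamma=gn/8$. By Lemma 1, $2k/\gamma\le32\eta\le1$. By Lemma 8-1), $\mathbb P(\Gamma<\gamma)\le Ca\eta$. The left inequality of (10) and Bernoulli's inequality give $1-F_{n,k}\le ka(1+C\eta)$.

For the converse, apply Lemma 7 with $\theta=\eta^{1/4}$. By Lemma 1,
$$\mathbb EY^2\le\mathbb EX^2\le\frac an\Big(n_*+\frac{4p}{g^2\theta^2}\Big)\le\frac{13a\sqrt\eta}k .$$
Lemma 6 gives $\mathbb P(\tau>n)\le a$, and $1/n\le\eta$. By the Cauchy–Schwarz inequality,
$$\mathbb EY\ge\mathbb EX-\sqrt{a\,\mathbb EX^2}\ge a(1-C\eta^{1/4}).$$
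Since $0\le Y\le1-w$, it follows that
$$1-\mathbb Ew^k\ \ge\ k\,\mathbb EY-\tfrac12k^2\,\mathbb EY^2\ \ge\ ka(1-C\eta^{1/4}).\tag{11}$$
The right inequality of (10) completes the proof of Theorem 3.

For Corollary 1, put $A=kn_*/\delta$ and $B=k(1+n_*)$. If $n\ge A+CB$ with $C$ large, Theorem 3 gives
$$1-F_{n,k}\le\delta\,\frac An\Big(1+\frac{CB}n\Big)\le\delta .$$
This proves both upper bounds.

For the first lower bound, we may assume that $B/A=\delta+\delta/n_*$ is below a small absolute constant. Then $A$ is large. Theorem 3 at $n=\max(n(k,\delta),\lceil A/2\rceil)$ yields
$$n\ge A\big(1-C(B/A)^{1/4}\big)>\lceil A/2\rceil .$$
Hence $n=n(k,\delta)$, and the bound follows.

For the last bound, we use the cloning argument of [22]. Let $E$ be the span of the first two eigenvectors, and consider only $U\in U(E)$. Then $\rho_U-g\,v_Uv_U^*$ is a fixed nonnegative matrix, so $\rho_U$ is the image of $v_Uv_U^*$ under a fixed channel. Any purification channel thus yields a channel $\Psi$ on $\mathrm{Sym}^n(E)$. If $\Pi$ is the identity of this space, its worst-case fidelity is at most
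$$\int_{S(E)}\langle z^{\otimes k},\Psi(\Pi)z^{\otimes k}\rangle\,dz\le\frac{n+1}{k+1}.$$
Therefore $n(k,\delta)\ge k/2$ for $\delta\le1/4$.

Now let $\delta\le\delta_0$ with $\delta_0$ small. If $\delta/n_*\le\delta_0$, the first lower bound gives $n(k,\delta)\ge A/2$. Otherwise $A\le k/\delta_0$. In both cases $n(k,\delta)\ge c(k+A)$. ∎

### D. Proof of Theorem 4

Put $\theta=\zeta^{1/5}$. We may assume $\theta\le1/4$.

Suppose first that $a\le1-2\theta$ and $k\le k_0:=\lceil1/(a\theta)\rceil$. Take $\gamma=\theta^2gn/2$. Lemma 1 gives $\gamma\ge1/(2a\theta^3)$, so $k/\gamma\le4\theta^2$. By Lemma 8-2),
$$\mathbb P(\tau>n\text{ or }\Gamma<\gamma)\le80\theta .\tag{12}$$
The function $x\mapsto(1-x)_+^k$ is convex, and $ka(1-a)^{k-1}\le1$. Thus (10) implies
$$F_{n,k}\ge(1-a)^k-2k/\gamma-80\theta\ge(1-a)^k-C\theta .$$

Next, Lemma 7, Jensen's inequality and $1/n\le\zeta$ give
$$\mathbb E\big(a-(1-w)\big)_+\le a\,\mathbb P(\tau>n)+\mathbb E(a-X)_+\le a\Big(81\theta+\frac1n+\frac{2\sqrt\zeta}\theta\Big)\le Ca\theta.\tag{13}$$
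By convexity, $(1-x)^k\le(1-a)^k+(a-x)_+/a$ for $x\in[0,1]$. Taking $x=1-w$, we obtain $F_{n,k}\le(1-a)^k+C\theta$ from (10), (12) and (13).

In the remaining cases, both quantities to be compared are at most $C\theta$. If $a\le1-2\theta$ and $k>k_0$, this follows from monotonicity in $k$ and from $(1-a)^{k_0}\le1/(ak_0)\le\theta$. If $a>1-2\theta$, let $n'=\lceil n_*/(1-2\theta)\rceil\ge n$. The case already treated gives
$$F_{n,k}\le F_{n',1}\le1-n_*/n'+C\theta\le2\theta+1/n'+C\theta\le C\theta .\qquad∎$$

### E. Proof of Theorem 5

Equations (2) and (4) give the identity
$$r(\lambda)\,\mathbb P_{n+1}(\lambda+e_1,\mu)=\frac{(n+1)p}{\lambda_1+d}\,\mathbb P_n(\lambda,\mu),\qquad\mu\prec\lambda.\tag{14}$$
Divide it by $r(\lambda)(n+1)p/(\lambda_1+d)$ and sum. By (9) and Lemma 5,
$$\mathbb E\frac1r\le\frac{\mathbb E[N_{n+1}+M]+d-1}{(n+1)p}=1+\frac{\tilde n}{n+1}.\tag{15}$$
Since $1-wr\le(1-w)+(1/r-1)$, Proposition 1 and Lemma 6 give the upper bound on $1-\hat F_n$.

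For the lower bound, monotonicity allows us to assume $n\ge C(n_*+\tilde n)$ with $C$ large. As $\tilde n\ge1/p\ge1$, (11) with $k=1$ gives $1-\hat F_n\ge n_*/(2n)$. Also $D_j\le\lambda_1+j$, so $r\le(\lambda_1+1)/(\lambda_1+d)$. By Jensen's inequality,
$$1-\hat F_n\ge\frac{d-1}{\mathbb E\lambda_1+d}\ge\frac{d-1}{p(n+\tilde n)+1}\ge\frac{d-1}{3np}.$$
Separating the indices with $p_i\ge p/2$ from the others gives
$$n_*+\tilde n=\sum_{i\ge2}\frac p{(p-p_i)^2}\le2n_*+\frac{4(d-1)}p .$$
Hence $1-\hat F_n\ge(n_*+\tilde n)/(16n)$.

For the last claim, take $\theta$ and $\gamma$ as in Section IV-D. If $a>1-2\theta$, use $\hat F_n\le F_{n,1}\le C\theta$. Otherwise, (13) and $\mathbb E[1-w]\le a$ give $\mathbb E|w-(1-a)|\le C\theta$. Since $0\le r\le1$, it remains to show that $|\mathbb Er-n/(n+\tilde n)|\le C\theta$.

By (15) and Jensen's inequality, $\mathbb Er\ge n/(n+\tilde n)$. For the reverse bound, let $\mathcal G$ be the event
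$$\Gamma\ge\gamma\quad\text{and}\quad\lambda_1+d-1\ge(1-\theta)p(n+\tilde n).$$
On $\{\tau\le n\}$, the variable $\lambda_1+d-1$ equals $N_n+M+d-1$. The latter has mean $p(n+\tilde n)$ and variance at most $4np$. Since $1/(np)\le\zeta$, Chebyshev's inequality and (12) give $\mathbb P(\mathcal G^c)\le C\theta$.

On $\mathcal G$, the $D_j$ are distinct integers larger than $\Gamma$. Therefore
$$\frac{r(\lambda)}{r(\lambda-e_1)}=\prod_j\frac{D_j^2}{D_j^2-1}\le\prod_{m>\Gamma}\frac{m^2}{m^2-1}=1+\frac1\Gamma\le1+2\theta^3 .$$
Finally, (14) with $n-1$ in place of $n$ gives
$$\mathbb E[r(\lambda-e_1)\mathbf 1_{\mathcal G}]\le\frac n{(1-\theta)(n+\tilde n)}.$$
Together these bounds yield $\mathbb Er\le n/(n+\tilde n)+C\theta$. ∎

## V. Examples

*Depolarizing noise.* Let $\rho=g\,vv^*+(1-g)I/d$. Then
$$n_*=\frac{1-p}{g^2},\qquad\tilde n=\frac{d-1}g,\qquad\zeta=\frac p{1-p}.$$
The transition therefore occurs whenever the input fidelity $p$ tends to zero, regardless of the relative sizes of $g$ and $1/d$. If $ng^2\to x>0$ and $dg\to y\in[0,\infty]$, then for fixed $k$,
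$$F_{n,k}\to\Big(1-\frac1x\Big)_+^k,\qquad\hat F_n\to\frac{(x-1)_+}{x+y}.$$
For $k=1$ and $y=0$, measuring and preparing is asymptotically as good as coherent purification. For $y=\infty$, it has vanishing fidelity on this scale of $n$.

*One close eigenvalue.* Let $p$ be small, $p_2=p-p^{3/2}$, and $p_i\le p/2$ for $i\ge3$. Then $n_*=\Theta(p^{-2})$. For a small constant $\delta$, Corollary 1 gives $n(1,\delta)=\Theta(p^{-2})$. The guarantees of [4] and [8] recalled in Section I-B both require $\Omega(p^{-3})$ copies.

## VI. Conclusion and research prospects

We have identified an optimal purification channel for the principal eigenvector, for all parameters. We have also shown that $n_*$ governs both its sample complexity and, for spread noise, the threshold below which no protocol recovers the eigenvector.

The exponents $1/4$ and $1/5$ come from second-moment estimates and are not claimed to be optimal. The fidelity in the critical window around $n_*$ remains to be determined. Our results do not cover the non-principal eigenvectors or the one-site fidelity for $k\ge2$, both studied in [4]. It would also be of interest to reach the bound of Corollary 1 with a bounded number of qudits of memory.

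## Appendix

### A. Proof of Lemma 1

We first show that $(1-p)/g\le n_*$. If $p_2\ge(1-p)g$, this follows from $n_*\ge p_2/g^2$. Otherwise $p=p_2+g<(2-p)g$, so $g\ge p^2$, and it follows from $n_*\ge(1-p)/p^2$.

Now $1=g+p_2+(1-p)\le g+2(1-p)$ gives the first inequality. The second follows from $p/g^2=p_2/g^2+1/g$, and the third from $g\le p\le1$.

### B. Proof of Lemma 2

Split $(\mathbb C^d)^{\otimes m}$ into orthogonal irreducible $U(H)$-modules $V_\kappa(H)$. Each is stable under all the operators in the statement and under $P_u^{\otimes m}$, so we may treat them separately. On $V_\kappa(H)$, the operator $P_z^{\otimes m}$ is the projector onto $V_\kappa(H\cap z^\perp)$. It vanishes if $\kappa_h>0$, and the first inequality is then trivial.

Suppose $\kappa_h=0$. Let $\mathcal C$ be the component of highest weight $(\kappa_1,\dots,\kappa_{h-1},-k')$ in $V_\kappa(H)\otimes\overline{\mathrm{Sym}^{k'}(H)}$. For every $z\in S(H)$,
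$$V_\kappa(H\cap z^\perp)\otimes\bar z^{\otimes k'}\subset\mathcal C.\tag{16}$$
Indeed, in an orthonormal basis of $H$ ending with $z$, the left side contains the product of the two highest weight vectors. It is also irreducible under $U(H\cap z^\perp)$.

The invariant operator $\int\pi_\kappa(P_z|_H)\otimes(\bar z\bar z^*)^{\otimes k'}dz$ is thus supported on $\mathcal C$. By Schur's lemma it is a multiple of the projector onto $\mathcal C$. Taking traces, the multiple is $\dim V_\kappa(H')/\dim\mathcal C$, which equals $\omega_\kappa$ by Weyl's formula. Evaluating on $y\otimes\bar\xi$ gives the first inequality. By (16), equality holds for $y\in V_\kappa(H')$ and $\xi=u^{\otimes k'}$.

Every $U(H')$-type $\kappa'$ in $V_\kappa(H)$ satisfies $\kappa_i'\le\kappa_i$, so $\omega_\kappa\le\omega_{\kappa'}$. This is the second inequality. On $V_\kappa(H')$ the two types coincide, which gives equality.

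### C. Proof of Lemma 3

The matrices $S=p\rho_U^{-1}-I$ and $S'=pI-\rho_U$ are nonnegative and vanish on $z=v_U$. Realize $V_\alpha(E)$ inside $E^{\otimes|\alpha|}$. For a set $J$ of tensor factors, let $y_J$ be the partial trace of $yy^*$ over the other factors. Then
$$e^{-\operatorname{tr}\rho_UW}\langle y,\pi_\alpha(\rho_U^{-1}|_E)y\rangle=\frac{e^{-p\operatorname{tr}W}}{p^{|\alpha|}}\sum_{j\ge0}\sum_J\frac1{j!}\operatorname{tr}\big[(W^{\otimes j}\otimes y_J)(S'^{\otimes j}\otimes S^{\otimes|J|})\big].$$

Put $m=j+|J|$. The average of $S'^{\otimes j}\otimes S^{\otimes|J|}$ given $v_U=z$ is nonnegative, is supported on $(z^\perp)^{\otimes m}$, and commutes with $U(z^\perp)$. Apply Theorem 1-1) to its square root. The average then equals $TP_z^{\otimes m}T$, for a self-adjoint linear combination $T$ of permutations. By covariance, the same $T$ serves for all $z$.

Define $\sigma_m(y)$ as the sum of the operators $T(W^{\otimes j}\otimes y_J)T$ with $j+|J|=m$, weighted by the positive coefficients above. It is linear in $yy^*$. It is also covariant under $U(E)$, because $W$ is invariant under this group. Schur's lemma gives Item 1). Item 2) holds because $Wu=0$ and permutations preserve $(u^\perp)^{\otimes m}$.

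### D. Proof of Lemma 4

The formula is a block version of the classical matrix Gamma integral. The case $\ell=d$ is trivial.

Write $\pi=\pi_{(\beta,\alpha)}$. Let $E_0$ be the span of the last $\ell$ coordinate vectors, and let $Q$ be the projector onto $V_\beta(E_0^\perp)\otimes V_\alpha(E_0)$. Let $\tilde G=(G,G')$ be a $d\times d$ matrix with independent centered complex Gaussian columns of covariance $A$.

When $A=I$, Schur's lemma shows that $\mathbb E[\pi(\tilde G)Q\pi(\tilde G)^*]$ is a positive multiple of the identity. Multiplying $\tilde G$ by $A^{1/2}$ shows that in general it is the same multiple of $\pi(A)$.

Write $\tilde G=VR$, with $V$ unitary and $VE_0=E$. Then $R$ is block upper triangular, with diagonal blocks $R_1$ and $R_2$. The generators of the upper off-diagonal block raise $\mathsf N_{E_0^\perp}$, so they vanish on the range of $Q$. Thus $R$ acts on this range as $\pi_\beta(R_1)\otimes\pi_\alpha(R_2)$, and
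$$\pi(\tilde G)Q\pi(\tilde G)^*=\pi_\beta(W|_{E^\perp})\otimes\pi_\alpha(G'G'^*|_E).$$

Given $G$, the projections of the columns of $G'$ on $E$ are independent Gaussian vectors with covariance $A|_E$. By the same use of Schur's lemma, the last factor has conditional mean equal to a fixed positive multiple of $\pi_\alpha(A|_E)$. Inserting the density of $G$ completes the proof.

### E. Proof of Lemma 5 and moment estimates

Put $x=(p_2/p,\dots,p_d/p)$ and $\hat\lambda=(\lambda_2,\dots,\lambda_d)$. By (9), $M_n=|\mu|-|\hat\lambda|$. Given $\lambda$, the shape $\mu$ has weight $s_\mu(x)$, subject to $\mu/\hat\lambda$ being a horizontal strip and to $\mu_1\le\lambda_1$.

By Pieri's rule, the event $M_n=j$ has weight at most $s_{\hat\lambda}(x)s_{(j)}(x)$, with equality for $j\le\lambda_1-\lambda_2$. Now $\lambda_1-\lambda_2\to\infty$ in probability, $M_n\uparrow M$, and $\sum_js_{(j)}(x)=\prod_i(1-x_i)^{-1}$. Hence
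$$\mathbb P(M=j)=s_{(j)}(x)\prod_i(1-x_i),$$
which is the stated law.

For $z>p_2$, let $M(z)$ have the law of $M$ for letter probabilities proportional to $(z,p_2,\dots,p_d)$. Its mean is $\mathfrak m(z)=\sum_{i\ge2}p_i/(z-p_i)$, and its variance is $\sum_{i\ge2}zp_i/(z-p_i)^2$. For $\varepsilon=\theta g$ with $0<\theta\le1/2$, termwise comparison gives
$$(1-\theta)\varepsilon n_*\le\mathfrak m(p)-\mathfrak m(p+\varepsilon)\le\varepsilon n_*,\qquad\mathfrak m(p-\varepsilon)-\mathfrak m(p)\le\frac{\varepsilon n_*}{1-\theta},\tag{17}$$
$$\operatorname{Var}M(p+\varepsilon)\le pn_*,\qquad\operatorname{Var}M(p-\varepsilon)\le4pn_*.\tag{18}$$

### F. Proofs of Lemmas 6 and 7

*An insertion chain.* Let $\mathbb P_{N,m}$ be the law of $(\lambda,\mu)$ given that the word has $N$ ones and $m$ other letters. By (4), the marginal of $\mu$ depends only on $m$, and
$$\mathbb P_{N,m}(\lambda\mid\mu)=\frac{f^\lambda}{\binom{N+m}Nf^\mu}.$$
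Consider the Markov chain that keeps $\mu$ fixed and moves $\lambda$ to $\lambda+e_i$ with probability $w_i(\lambda,\mu)$. We claim that one step sends $\mathbb P_{N,m}$ to $\mathbb P_{N+1,m}$.

Let $|\lambda'|=N+m+1$, and let $\Pi$ be the projector onto the $(\lambda',\mu)$ component of $(\mathbb C^d)^{\otimes(N+m+1)}$. It commutes with permutations, and $\mathsf N_{\mathbb Cv}=N+1$ on its range. Therefore
$$\operatorname{tr}[\Pi(I\otimes vv^*)]=\frac{N+1}{N+m+1}\operatorname{tr}\Pi .$$
Compute the left side by decomposing the first $N+m$ factors, and divide by $\dim V_{\lambda',\mu}$. This gives
$$\sum_{i:\ \mu\prec\lambda'-e_i}f^{\lambda'-e_i}\,w_i(\lambda'-e_i,\mu)=\frac{N+1}{N+m+1}f^{\lambda'},$$
which is the claim.

*Proof of Lemma 6.* By the claim, $\mathbb Ew$ is the expected increase of $\lambda_1$ when one extra 1 is inserted in the first $n$ letters, after a uniformly chosen position $i\in\{0,\dots,n\}$. By (9), $\lambda_1$ increases exactly when $\tau_n\le i$. This proves the identity.

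Next, insert before each letter an independent geometric number of 1's, with mean $\varepsilon$. The new word has independent letters with probabilities proportional to $(p+\varepsilon,p_2,\dots,p_d)$. If $K_t$ is the total number of insertions before the $t$-th original letter, its maximum is $\sup_t(Z_t-K_t)$. This is at most $M$, and at most $M-1$ if $K_\tau\ge1$. By (17),
$$\mathbb E\big[1-(1+\varepsilon)^{-\tau}\big]\le\varepsilon n_* .$$
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Fatou's lemma gives $\mathbb E\tau\le n_*$.

*Proof of Lemma 7.* Let $\varepsilon=\theta g$. Let $K$ be independent of the word and distributed as $K_{n+1}$, so that $\mathbb EK=(n+1)\varepsilon$. Run the chain from $(\lambda,\mu)$ for $K$ steps, ending at $\lambda'$, and put $M'=\lambda_1'-N_n-K$.

By (9), $M_n-M'$ counts the steps that do not add a box to the first row. The last expression in (3) shows that $w$ never decreases along the chain, whichever row receives the box. Hence
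$$\mathbb E[M_n-M'\mid\lambda,\mu]\le(n+1)\varepsilon\,(1-w).\tag{19}$$

Given their total, the geometric insertions in the first $n+1$ slots are uniformly interleaved with the first $n$ letters. By the claim, $M'$ therefore has the law of $\max_{t\le n}(Z_t-K_t)$. This law is stochastically dominated by that of $M(p+\varepsilon)$. On an extension of the probability space, we can thus construct $M^+\ge M'$ with the law of $M(p+\varepsilon)$.

Set $X=(M-M^+)/((n+1)\varepsilon)$. Since $M_n\ge M'$, and $M_n=M$ when $\tau\le n$,
$$M_n-M'\ge(M-M^+)_+\mathbf 1_{\tau\le n}.$$
Together with (19), this gives $1-w\ge Y$. The bounds on $\mathbb EX$ follow from (17). By (18), $\operatorname{Var}(M-M^+)\le4pn_*$ for any coupling, which gives the variance bound.

### G. Proof of Lemma 8

Let $\varepsilon=\theta g$, and mark each letter 1 independently with probability $\varepsilon/p$. Let $R_t$ be the number of marks among the first $t$ letters, so that $R_n\sim\mathrm{Bin}(n,\varepsilon)$. Deleting the marked letters shows that $M^-=\sup_t(Z_t+R_t)$ has the law of $M(p-\varepsilon)$. By (17) and (18), the variable $\Xi=M^--M$ satisfies
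$$\mathbb E\Xi\le\frac{\varepsilon n_*}{1-\theta},\qquad\operatorname{Var}\Xi\le9pn_* .$$
For $t\ge n$ we have $Z_t\le M+\Xi-R_n$. Hence, by (9),
$$R_n>\Xi\quad\Longrightarrow\quad\tau<n\ \text{ and }\ \Gamma\ge R_n-\Xi.\tag{20}$$

*Item 2).* The variable $R_n-\Xi$ has mean at least $\theta^2gn$ and variance at most $2gn+18pn_*$. By (20), Chebyshev's inequality and Lemma 1, the probability in question is at most
$$\frac{8gn+72pn_*}{\theta^4g^2n^2}\le\frac{80\zeta}{\theta^4}.$$

*Item 1).* Suppose first that $n_*\ge1/8$, and take $\theta=1/2$. Then $\mathbb E\Xi\le gn/8$ and $\mathbb ER_n=gn/2$. By (20) and the inequalities of Chebyshev and Chernoff,
$$\mathbb P(\Gamma<gn/8)\le\mathbb P(\Xi>gn/4)+\mathbb P(R_n<3gn/8)\le\frac{576\,pn_*}{g^2n^2}+e^{-gn/64}.$$
Since $e^{-gn/64}\le C/(gn)^2$, Lemma 1 bounds both terms by $Cn_*(1+n_*)/n^2$.

Suppose now that $n_*<1/8$. Let $T=n-N_n\sim\mathrm{Bin}(n,1-p)$. As $1-p\le n_*$, the mean and the variance of $T$ are at most $nn_*\le n/8$. Moreover $\Gamma\ge-Z_n\ge n-2T$, so $\Gamma<gn/8$ forces $T-\mathbb ET>n/4$. The fourth central moment of $T$ is at most $3(nn_*)^2+nn_*$. Markov's inequality then bounds the probability by $Cn_*/n^2$.
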